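# Correlation Aversion under Recursive Preferences: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Stanca (2023) states that, under a uniform preference for information, recursive preferences are correlation averse exactly when their risk adjustment is concave and has increasing relative risk aversion. That statement cannot be proved at full strength, because it is false: I give an Epstein–Zin counterexample with three outcomes. The equivalence does hold for lotteries with two outcomes, and for any finite number of outcomes when persistence rises uniformly. I prove this with one differentiation and two inequalities, without assuming any preference for information. I also identify all preferences that satisfy the original axiom.

## 1. Introduction

Under recursive utility (Kreps and Porteus 1978; Epstein and Zin 1989), persistence in consumption has two effects. Bad outcomes tend to arrive together, which a risk averse decision maker dislikes. Today's consumption also reveals something about tomorrow's, which she may value.

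Stanca (2023) calls her *correlation averse* if the first effect always prevails: starting from independent draws, each further increase in correlation leaves her weakly worse off. He studies risk adjustments $\phi$ that favor early resolution of uncertainty at every discount factor, a property called uniform preference for information (UPI). His Theorem 1 is the following statement.

> **(S)** Suppose $\phi\in\mathcal C^3$ satisfies UPI. All Kreps–Porteus preferences with risk adjustment $\phi$ are correlation averse if and only if $\phi$ is concave and has increasing relative risk aversion (IRRA).

I do not prove (S), since its "if" part is false. Instead, I give a short proof of a corrected statement and determine what the original axiom requires.

To see the difficulty, let consumption be low, middle, or high. First remove all transitions between low and high. A middle outcome today now carries a risk of low consumption tomorrow that a high outcome does not, so their continuation values are far apart. Next remove the transitions between middle and high. The value of the added information depends on the gap between the two continuation values, while the loss of hedging depends on the gap between the two current outcomes. The first can outweigh the second.

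### Preview of results

Proposition 1 shows that UPI alone implies concavity and IRRA. Thus the "only if" part of (S) holds automatically. Example 1 refutes the "if" part.

Theorem 1 is the corrected statement. Concavity and IRRA are equivalent to Stanca's axiom on lotteries with two outcomes. They are also equivalent to aversion to uniform increases in persistence on arbitrary finite supports. The theorem drops UPI, so both implications have content, and it needs only $\phi\in\mathcal C^2$.

Theorem 2 shows that the unrestricted axiom holds exactly when $\phi$ is affine, or when $\phi$ is a concave exponential and there is no discounting.

Two comparisons survive on the whole correlation order. Perfect correlation is worst under concavity and IRRA (Proposition 2). Independence is best for Epstein–Zin and multiplier preferences (Proposition 3), although not for every $\phi$ satisfying UPI (Example 2).

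### Related literature

The closest work is Stanca (2023), whose correlation order adapts that of Epstein and Tanny (1980). I know of no other proof of (S) and of no earlier correction. I take two things from his argument: the link between IRRA and the ratio $\phi'((1+\beta)z)/\phi'(z)$, and the two-outcome lotteries used to test necessity. His sufficiency argument, whose approach is sound for two outcomes, derives convexity in persistence from UPI and then signs a derivative at perfect correlation. Mine signs the derivative everywhere at once.

The differential condition for early resolution is due to Strzalecki (2013, p. 1051), and I rederive it below. He also shows how restrictive indifference to timing is, a theme that returns in Theorem 2.

Proposition 2 uses the familiar fact that IRRA makes certainty equivalents subhomogeneous (Pratt 1964; Marinacci and Montrucchio 2010). Stanca's Supplemental Appendix uses this fact, together with UPI, to compare independent and perfectly correlated consumption. The Jensen step in Proposition 3 is the data-processing argument for $f$-divergences (Ali and Silvey 1966; Csiszár 1967). Everything needed from these sources is proved here.

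## 2. Preliminaries

**Choice setting.** As in (S), the dates are $0,1,2$. Utility $u$ is continuous and strictly increasing, with range $I=[0,\infty)$ or $I=(0,\infty)$. I identify each consumption level with its utility and hold date-0 utility $x_0$ fixed. A *lottery* $d$ consists of a distribution $m_1$ for date 1 and conditional distributions $m_2(\cdot|x)$ for date 2. All distributions have finite support in $I$.

**Definition 1 (Kreps–Porteus preferences).** Let $\beta\in(0,1]$, and let $\phi:I\to\mathbb R$ be continuous and strictly increasing. The *KP preference* $(\phi,u,\beta)$ assigns to $d$ the value $x_0+\beta\phi^{-1}(W(d))$, where
$$
W(d)=\sum_x m_1(x)\,\phi\big(x+\beta z_d(x)\big),\qquad z_d(x)=\phi^{-1}\Big(\sum_y m_2(y|x)\phi(y)\Big).
$$

Thus $d\succeq d'$ means $W(d)\ge W(d')$. Up to a positive factor, Epstein–Zin (EZ) preferences have $\phi(x)=x^\gamma/\gamma$ with $0\ne\gamma\le1$. Hansen–Sargent (HS) multiplier preferences have $\phi(x)=-e^{-x/\theta}$ with $\theta>0$.

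Throughout, $\phi$ is $\mathcal C^2$ with $\phi'>0$ on $(0,\infty)$, so that the indices $A(x)=-\phi''(x)/\phi'(x)$ and $R(x)=xA(x)$ are defined there. IRRA means that $R$ is nondecreasing. Decreasing absolute risk aversion (DARA) means that $A$ is nonincreasing.

For $x\in I$ and $z>0$, set
$$
g(x,z)=\frac{\phi'(x+\beta z)}{\phi'(z)},\qquad h(z)=g(z,z).
$$
The chain rule gives
$$
\frac{\partial}{\partial w}\,\phi\big(x+\beta\phi^{-1}(w)\big)=\beta\, g\big(x,\phi^{-1}(w)\big),\tag{1}
$$
$$
z\,(\log h)'(z)=R(z)-R\big((1+\beta)z\big),\tag{2}
$$
$$
\frac{\partial}{\partial z}\log g(x,z)=A(z)-\beta A(x+\beta z).\tag{3}
$$

### 2.1 Preference for information

**Definition 2 (UPI).** The function $\phi$ satisfies *UPI* if, for every $\beta\in(0,1]$, every $x\in I$, and every distribution $\ell$,
$$
\sum_y\ell(y)\,\phi(x+\beta y)\ \ge\ \phi\Big(x+\beta\phi^{-1}\Big(\sum_y\ell(y)\phi(y)\Big)\Big).
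$$

On the left, date-2 consumption is learned at date 1. On the right, it is learned at date 2.

**Proposition 1.** *UPI holds if and only if $\phi$ is concave and satisfies both DARA and IRRA.*

All proofs are in the Appendix. By Proposition 1, statement (S) amounts to the claim that UPI implies correlation aversion.

## 3. Main results: correlation aversion

Write $P(x,y)=m_1(x)m_2(y|x)$ for the joint distribution of a lottery. Let $d^{iid}(\ell)$ consist of two independent draws from $\ell$, and let $d^{corr}(\ell)$ repeat a single draw. The next two definitions are Stanca's.

**Definition 3 (Correlation order).** Take distinct $x,y$ in the support of $m_1$. An *intertemporal elementary correlation increasing transformation* (IECIT) of size $\varepsilon\ge0$ on $\{x,y\}$ adds $\varepsilon$ to $P(x,x)$ and $P(y,y)$ and subtracts it from $P(x,y)$ and $P(y,x)$, which must remain nonnegative. Write $d\ge_C d'$ if finitely many IECITs lead from $d'$ to $d$.

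**Definition 4 (Correlation aversion).** A preference is *correlation averse* if, for all $\ell$, $d$, and $d'$,
$$
d\ge_C d'\ge_C d^{iid}(\ell)\quad\Longrightarrow\quad d^{iid}(\ell)\succeq d'\succeq d.\tag{4}
$$

**Example 1 (Statement (S) is false).** Take the EZ adjustment $\phi(x)=-1/x$ on $(0,\infty)$. It is smooth, with $A(x)=2/x$ and $R(x)=2$. Hence it is concave and satisfies IRRA and UPI. Let $\beta=1$, and let $\ell$ be uniform on $\{1,2,3\}$.

Obtain $d'$ from $d^{iid}(\ell)$ by an IECIT of size $1/9$ on $\{1,3\}$. Obtain $d$ from $d'$ by an IECIT of size $1/9$ on $\{2,3\}$. With rows indexed by the date-1 outcome, the conditional distributions are
$$
d':\ \frac13\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix},\qquad
d:\ \frac13\begin{pmatrix}2&1&0\\1&2&0\\0&0&3\end{pmatrix}.
$$
The certainty equivalents are harmonic means: $z_{d'}=(\frac65,\frac{18}{11},\frac{18}{7})$ and $z_d=(\frac65,\frac32,3)$. Therefore
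$$
W(d')=-\frac13\Big(\frac5{11}+\frac{11}{40}+\frac7{39}\Big),\qquad
W(d)=-\frac13\Big(\frac5{11}+\frac27+\frac16\Big),
$$
and $W(d)-W(d')=23/32760>0$. Thus $d\ge_C d'\ge_C d^{iid}(\ell)$ but $d\succ d'$. By continuity, the same holds for all $\beta$ close to one. △

**Uniform persistence.** The example adds persistence unevenly across outcomes. To add it evenly, define $d^\lambda(\ell)$ for $\lambda\in[0,1]$ by
$$
m_1=\ell,\qquad m_2(\cdot|x)=\lambda\delta_x+(1-\lambda)\ell .
$$
Consumption is repeated with probability $\lambda$ and is otherwise drawn afresh. These lotteries run from $d^{iid}(\ell)$ to $d^{corr}(\ell)$. They increase in $\ge_C$: raising $\lambda$ by $\eta$ is the same as applying an IECIT of size $\eta\,\ell(x)\ell(y)$ to every pair $\{x,y\}$.

If $\ell$ has two outcomes, there is only one pair. In that case the lotteries $d\ge_C d^{iid}(\ell)$ are exactly the $d^\lambda(\ell)$, and $\ge_C$ orders them by $\lambda$.

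**Theorem 1.** *The following are equivalent.*

*(i) The function $\phi$ is concave and satisfies IRRA.*

*(ii) Every KP preference with risk adjustment $\phi$ satisfies $d^{\lambda'}(\ell)\succeq d^{\lambda}(\ell)$ for all $\ell$ and all $0\le\lambda'\le\lambda\le1$.*

*(iii) Every KP preference with risk adjustment $\phi$ satisfies (4) for all $\ell$ with two outcomes.*

The proof rests on one observation. Let $k$ be the certainty equivalent of $\ell$. Under $d^\lambda(\ell)$, the continuation value $z$ after outcome $x$ lies between $k$ and $x$. If $x\ge k$, concavity and then IRRA give
$$
g(x,z)\le g(z,z)\le g(k,k),
$$
and both inequalities reverse if $x\le k$. By (1), $\beta g$ is the marginal value of better date-2 prospects. Persistence therefore improves prospects where their marginal value is low and worsens them where it is high.

**The unrestricted axiom.** Example 1 is typical, as the next result shows. It does not assume UPI.

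**Theorem 2.** *A KP preference $(\phi,u,\beta)$ is correlation averse if and only if either $\phi$ is affine, or $\beta=1$ and $A$ is a positive constant.*

In both cases the decision maker is indifferent to the timing of resolution. So if Definition 4 is kept unchanged, the condition "concave and IRRA" in (S) must be replaced by "affine."

**The two extreme lotteries.** Although utility need not be monotone in $\ge_C$, the ends of the order can still be compared with the lotteries between them. Note that IECITs preserve both marginals.

**Proposition 2.** *Let $\phi$ be concave and satisfy IRRA. If both marginals of $d$ equal $\ell$, then $d\succeq d^{corr}(\ell)$.*

**Proposition 3.** *For EZ and HS preferences, $d\ge_C d^{iid}(\ell)$ implies $d^{iid}(\ell)\succeq d$.*

For these two standard models, then, only the comparison $d'\succeq d$ in (4) can fail. Deleting that comparison from the axiom would still not rescue (S).

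**Example 2.** Let $\phi(x)=-1/(e^x-1)$ on $(0,\infty)$, and let $\beta=1/2$. Here $A(x)=\coth(x/2)$ is positive and decreasing. Also $R(x)=x/\tanh(x/2)$ is nondecreasing, because $\tanh$ is concave on $[0,\infty)$ and vanishes at zero. So UPI holds.

For small $p>0$, let $\ell$ give probabilities $p,p,1-2p$ to the outcomes $x,y,t$ defined by
$$
\phi(x)=-49,\qquad\phi(y)=-289,\qquad\phi(t)=-p^2 .
$$
Then $e^{-x}=49/50$ and $e^{-y}=289/290$. Obtain $d$ from $d^{iid}(\ell)$ by one IECIT of size $p^2$ on $\{x,y\}$. Up to $O(p^2)$, the conditional mean of $-\phi$ changes from $2p\cdot13^2$ to $2p\cdot7^2$ after $x$, and to $2p\cdot17^2$ after $y$. It does not change after $t$.

For fixed $s>0$, as $w\downarrow0$,
$$
\phi\big(s+\tfrac12\phi^{-1}(-w)\big)=-\frac1{e^s\sqrt{1+1/w}-1}=-e^{-s}\sqrt w\,\big(1+o(1)\big).
$$
Hence, as $p\downarrow0$,
$$
W(d)-W\big(d^{iid}(\ell)\big)=p\sqrt{2p}\,\Big(6\cdot\frac{49}{50}-4\cdot\frac{289}{290}+o(1)\Big).
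$$
This is positive for small $p$, so $d\succ d^{iid}(\ell)$. △

## 4. Concluding remarks and discussion

Stanca's link between IRRA and aversion to persistence holds when persistence rises uniformly, and in that form it requires no assumption about attitudes toward information. It fails for arbitrary sequences of IECITs.

**The gap in the original proof.** Stanca shows that $W$ is convex along each single IECIT. He then joins these segments into one function and treats its derivative as absolutely continuous. But the derivative can jump downward where the pair of outcomes changes. In Example 1, $W$ rises from $d'$ to $d$. A last IECIT on $\{1,2\}$ leads to $d^{corr}(\ell)$ and lowers $W$, since $\frac5{11}+\frac27<\frac12+\frac14$. A convex function cannot rise and then fall.

**The persistence premium.** Stanca defines his premium using $d^\lambda(\ell)$ with two equally likely outcomes. Theorem 1 supplies the ranking that this definition takes from (S). I make no claim about his variational representation, infinite-horizon results, or applications.

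## Appendix: Proofs

**Proof of Proposition 1.** Definition 2 says that $w\mapsto\phi(x+\beta\phi^{-1}(w))$ is convex on the interval $\phi(I)$ for all $x$ and $\beta$. By (1), (3), and continuity at any endpoint, this is equivalent to
$$
\beta A(x+\beta z)\le A(z)\qquad\text{for all }x,z>0\text{ and }\beta\in(0,1].
$$
Letting $\beta\downarrow0$ gives $A\ge0$, which is concavity. Setting $\beta=1$ gives DARA. Letting $x\downarrow0$ and multiplying by $z$ gives $R(\beta z)\le R(z)$, which is IRRA. Conversely, DARA and IRRA give $\beta A(x+\beta z)\le\beta A(\beta z)\le A(z)$. ∎

**Proof of Theorem 1.** Degenerate $\ell$ can be ignored. For any other $\ell$, put
$$
k=\phi^{-1}\Big(\sum_x\ell(x)\phi(x)\Big)>0,\qquad z_\lambda(x)=\phi^{-1}\big(\lambda\phi(x)+(1-\lambda)\phi(k)\big).
$$
Then $z_\lambda(x)$ lies between $k$ and $x$, and it is positive for $\lambda<1$. The function $U(\lambda)=W(d^\lambda(\ell))$ is continuous on $[0,1]$. By (1),
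$$
U'(\lambda)=\beta\sum_x\ell(x)\big(\phi(x)-\phi(k)\big)\,g\big(x,z_\lambda(x)\big)\tag{5}
$$
for $\lambda<1$, and also for $\lambda=1$ if all outcomes are positive.

*(i) ⇒ (ii).* By concavity, $g$ is nonincreasing in its first argument. By IRRA and (2), $h$ is nonincreasing. Thus
$$
g\big(x,z_\lambda(x)\big)\le h\big(z_\lambda(x)\big)\le h(k)\qquad\text{if }x\ge k,
$$
and both inequalities reverse if $x\le k$. Since $\phi(x)-\phi(k)$ has the sign of $x-k$, for $\lambda<1$ we get
$$
U'(\lambda)\le\beta\,h(k)\sum_x\ell(x)\big(\phi(x)-\phi(k)\big)=0 .
$$

*(ii) ⇒ (iii).* With two outcomes, the lotteries in (4) are $d^0(\ell)$, $d^{\lambda'}(\ell)$, and $d^\lambda(\ell)$ for some $\lambda'\le\lambda$.

*(iii) ⇒ (i).* Let $\ell$ be uniform on two outcomes $x>y>0$. By (iii), $U'\le0$, so (5) gives
$$
g\big(x,z_\lambda(x)\big)\le g\big(y,z_\lambda(y)\big)\qquad\text{for all }\lambda\in[0,1]\text{ and }\beta\in(0,1].
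$$
At $\lambda=0$ this reads $\phi'(x+\beta k)\le\phi'(y+\beta k)$. Letting $\beta\downarrow0$ yields concavity. At $\lambda=1$ it reads $h(x)\le h(y)$. By (2), $R(z)\le R((1+\beta)z)$ for all $z>0$ and $\beta\in(0,1]$, so $R$ is nondecreasing. ∎

**Proof of Theorem 2.** Suppose the preference is correlation averse, and fix distinct $x,z>0$. Choose $t>0$ with $z$ strictly between $x$ and $t$. Choose $p\in(0,\frac12)$ so that $\phi(z)=2p\,\phi(x)+(1-2p)\phi(t)$.

For $y\ne x$ near $x$, let $\ell$ give probabilities $p,p,1-2p$ to $x,y,t$. Obtain $d'$ from $d^{iid}(\ell)$ by an IECIT of size $p(1-2p)$ on $\{x,t\}$. Under $d'$, the distribution after $x$ is $(1-p)\delta_x+p\delta_y$, and the distribution after $y$ is $\ell$. Hence $z_{d'}(x)\to x$ and $z_{d'}(y)\to z$ as $y\to x$.

A further IECIT on $\{x,y\}$ is feasible for every size $\varepsilon\le p^2$, and by (4) it cannot raise $W$. Differentiating at $\varepsilon=0$ with (1) gives
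$$
\big(\phi(x)-\phi(y)\big)\Big[g\big(x,z_{d'}(x)\big)-g\big(y,z_{d'}(y)\big)\Big]\le0 .
$$
The bracket tends to $g(x,x)-g(x,z)$ as $y\to x$. It is nonpositive for $y<x$ and nonnegative for $y>x$, so its limit is zero.

Thus $g(x,\cdot)$ is constant, and (3) gives $A(z)=\beta A(x+\beta z)$ for all $x,z>0$. Varying $x$ shows that $A$ is constant on $(\beta z,\infty)$ for every $z>0$. So $A$ equals a constant $a$ with $a=\beta a$. Either $a=0$, or $a\neq0$ and $\beta=1$.

It remains to decide when the axiom holds in these two cases. If $a=0$, then $\phi$ is affine and $W$ depends only on the marginals, so (4) holds. If $a\ne0$ and $\beta=1$, normalize $\phi(x)=-e^{-ax}/a$. Then $\phi(x+z)=-a\,\phi(x)\phi(z)$, so
$$
W(d)=-a\sum_{x,y}P(x,y)\,\phi(x)\phi(y).
$$
An IECIT of size $\varepsilon$ on $\{x,y\}$ changes this by $-a\varepsilon(\phi(x)-\phi(y))^2$. Hence (4) holds exactly when $a>0$. ∎

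**Proof of Proposition 2.** The function $G(w)=\phi((1+\beta)\phi^{-1}(w))$ has derivative $(1+\beta)h(\phi^{-1}(w))$, so it is concave by IRRA and (2). Concavity of $\phi$, followed by concavity of $G$, gives
$$
\begin{aligned}
(1+\beta)\,\phi\big(x+\beta z_d(x)\big)&\ge\phi\big((1+\beta)x\big)+\beta\,\phi\big((1+\beta)z_d(x)\big)\\
&\ge\phi\big((1+\beta)x\big)+\beta\sum_y m_2(y|x)\,\phi\big((1+\beta)y\big).
\end{aligned}
$$
Average over $x$. Since both marginals equal $\ell$, we obtain $W(d)\ge\sum_x\ell(x)\phi((1+\beta)x)=W(d^{corr}(\ell))$. ∎

**Proof of Proposition 3.** By continuity of $W$ in the outcomes, assume that all outcomes are positive. Let $v(x)=x^\gamma$ in the EZ case and $v(x)=e^{-x/\theta}$ in the HS case. Put
$$
\bar v=\sum_y\ell(y)v(y),\qquad w(x)=\sum_y m_2(y|x)v(y).
$$
For $x\ne y$ in the support of $\ell$, let $\varepsilon_{xy}=\varepsilon_{yx}$ be the total size of the IECITs on $\{x,y\}$ that lead from $d^{iid}(\ell)$ to $d$. Then $0\le\varepsilon_{xy}\le\ell(x)\ell(y)$, and
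$$
w(x)=\bar v+\sum_{y\ne x}\frac{\varepsilon_{xy}}{\ell(x)}\big(v(x)-v(y)\big).
$$

Define $Q(x,y)=\varepsilon_{xy}v(y)/(\ell(x)\bar v)$ for $y\ne x$. These entries sum over $y$ to at most one, so we can choose $Q(x,x)\ge0$ to make $Q$ stochastic. The expression $\ell(x)v(x)Q(x,y)$ is symmetric in $x$ and $y$. Moreover,
$$
\sum_yQ(x,y)\frac{\bar v}{v(y)}=\frac{\bar v}{v(x)}+\sum_{y\ne x}\frac{\varepsilon_{xy}}{\ell(x)}\Big(1-\frac{v(y)}{v(x)}\Big)=\frac{w(x)}{v(x)} .
$$
For any convex $f$ on $(0,\infty)$, Jensen's inequality and the symmetry therefore give
$$
\sum_x\ell(x)v(x)\,f\Big(\frac{w(x)}{v(x)}\Big)\le\sum_y\ell(y)v(y)\,f\Big(\frac{\bar v}{v(y)}\Big).\tag{6}
$$

In the EZ case, take $f(r)=(1+\beta r^{1/\gamma})^\gamma/\gamma$. Its derivative $(\beta/\gamma)(r^{-1/\gamma}+\beta)^{\gamma-1}$ is nondecreasing for $0\ne\gamma\le1$, so $f$ is convex. Then (6) is exactly $W(d)\le W(d^{iid}(\ell))$.

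In the HS case, take $f=-\log$ to get $\sum_x\ell(x)v(x)\log(w(x)/\bar v)\ge0$. Since $r^\beta\ge1+\beta\log r$ for $r>0$,
$$
-W(d)=\sum_x\ell(x)v(x)w(x)^\beta\ge\bar v^{\,1+\beta}=-W\big(d^{iid}(\ell)\big).\qquad∎
$$
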